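\documentclass[11pt]{amsart}
\usepackage{amssymb}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\SS{{\mathbf S}}
\def\A{{\mathbf A}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\Spin{\mathrm{Spin}}
\def\LL{\mathrm{L}}
\def\UU{\mathrm{U}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}

\title[Hyperelliptic jacobians]
{Hyperelliptic jacobians without complex multiplication and primitive Galois groups of even degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Let $K$ be a field of odd characteristic $p$ and $f\in K[x]$ a separable polynomial of even degree $n\ge 6$. We prove that the jacobian $J(C_f)$ of the curve
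$$C_f: y^2=f(x)$$
has no complex multiplication, and in particular is not supersingular, whenever the Galois group $\Gal(f)$ is {\sl primitive} and its socle contains $(\Z/2\Z)^3$. For $n\ge14$ it follows that any primitive Galois group of order at least $n^3\log_3 n$ suffices. This bound is asymptotically sharp.

Zarhin \cite{Z1} showed that if $\Gal(f)$ is $\SS_n$ or $\A_n$ then either $\End(J(C_f))=\Z$ or $J(C_f)$ is supersingular. He excluded the second possibility for even $n\ge10$ in \cite{Z2}, and later for all $n\ge7$, and for $n=5,6$ when $p>3$ \cite{Z3,Z4}. He also treated the Mathieu groups and several series of groups of Lie type; see \cite{Z5,Z6}. These groups are all doubly transitive, and the proofs exploit the irreducibility of the Tate module. For an arbitrary primitive group the Galois module of points of order $2$ may have many direct summands, and this approach is not available.

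As in \cite{Z2}, we start from the finite image of the geometric Galois group on the $2$-adic Tate module. We then look only at its $2$-subgroups. A lifting theorem of Weiss \cite{Weiss} and the Brauer construction \cite{Broue}, combined with the Weil pairing, impose two combinatorial conditions on their fixed roots. These hold for every $f$ of even degree whose jacobian has complex multiplication. The classification of finite simple groups is used only afterwards, to test the conditions on primitive groups.

\section{Main result}
\label{mainr}
We fix an algebraic closure $K_a$ of $K$. An abelian variety of dimension $g$ has {\sl complex multiplication} if its algebra of $K_a$-endomorphisms contains a commutative semisimple $\Q$-algebra of dimension $2g$. Supersingular varieties have this property. For finite groups we use the notation of \cite{Atlas}.

\begin{thm}
\label{main}
Let $K$ be a field of odd characteristic and $f\in K[x]$ an irreducible separable polynomial of even degree $n\ge6$ with primitive Galois group. If the socle of $\Gal(f)$ contains $(\Z/2\Z)^3$ then $J(C_f)$ has no complex multiplication. In other words \cite{ABG}, complex multiplication is possible only if the socle is one of
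\begin{equation}
\label{list}
\LL_2(q),\ \LL_3(q),\ \UU_3(q)\quad (q\text{ odd}),\qquad \UU_3(4),\ \A_7,\ M_{11}.
\end{equation}
\end{thm}

\begin{cor}
\label{order}
If $n\ge14$ is even and $\Gal(f)$ is primitive of order at least $n^3\log_3n$ then $J(C_f)$ has no complex multiplication.
\end{cor}

\begin{exs}
\begin{enumerate}
\item
The theorem applies to every primitive action of $\A_m$ or $\SS_m$ of even degree, $m\ge8$. For the natural action, together with \cite[Th. 2.1]{Z1}, it gives $\End(J(C_f))=\Z$ and so contains the main theorem of \cite{Z2}. It also applies to every primitive group of even degree $n\ge6$ that is not almost simple.
\item
Let $q\ge5$ be a power of $p$ and $f=x^{q+1}+ax^q+bx+c$ over $\F_p(a,b,c)$. The roots are the solutions of $x^q=\gamma(x)$ for a generic $\gamma\in\mathrm{PGL}_2$. By Lang's theorem they form a projective image of $\mathbf P^1(\F_q)$, and $\Gal(f)=\mathrm{P\Gamma L}_2(q)$. Over $K_a$ the curve becomes $y^2=x^q-x$. This is a quotient of the Hermitian curve, so it is supersingular. For $q=3^m\to\infty$ we have $|\Gal(f)|\sim n^3\log_3n$.
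\item
Corollary \ref{order} fails in odd degree. The generic polynomial $f=x^{p^m}+\sum_{i<m}a_ix^{p^i}+b$ has Galois group $\mathrm{AGL}_m(p)$, whose order grows faster than any power of $n=p^m$. A group $(\Z/p\Z)^m$ of translations acts on $C_f$ with rational quotient. Its subgroups of index $p$ have quotient $y^2=x^p-x$, so $J(C_f)$ is supersingular.
\end{enumerate}
\end{exs}

Let a finite group $G$ act on a nonempty set $X$ of even cardinality. We call a $2$-subgroup $Q$ {\sl pinned} if its set $X^Q$ of fixed points is nonempty. Consider the following conditions, in which $R$ runs through the $2$-subgroups of $G$.
\begin{itemize}
\item[(A)] Let $Q\subset A$ be pinned normal subgroups of $R$ with $(A:Q)=2$. If $R$ has an orbit of length $2$ in $X^Q\setminus X^A$ then $R$ preserves an unordered partition of $X^A$ into two sets of odd cardinality.
\item[(B)] If $Q$ is a pinned normal subgroup of $R$ and $R/Q\cong(\Z/2\Z)^3$ then $R/Q$ does not act freely on $X^Q$.
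\end{itemize}
Theorem \ref{main} rests on the next statement, where the Galois group is arbitrary.

\begin{thm}
\label{main2}
Let $f\in K[x]$ be separable of even degree $n\ge6$. If $J(C_f)$ has complex multiplication then the Galois group of $f$ over $K\bar\F_p$, acting on the roots, satisfies {\rm(A)} and {\rm(B)}.
\end{thm}

\begin{rem}
We do not determine which primitive actions of the groups (\ref{list}) actually occur. Nor do we claim that $\End(J(C_f))=\Z$ for all the groups covered by Theorem \ref{main}.
\end{rem}

\section{Proof of Theorems \ref{main} and \ref{main2}}
Let $V(X)$ be the $\F_2$-space of even subsets of $X$ modulo complementation, with the nondegenerate alternating form $\la v,w\ra=|v\cap w| \bmod 2$. We need two lemmas.

\begin{lem}
\label{lattice}
Let a finite group $G$ act on $X$, and also on a $\Z_2$-lattice $T$ preserving an alternating form. If $T/2T$ is $G$-equivariantly isometric to $V(X)$ then {\rm(A)} and {\rm(B)} hold.
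\end{lem}

\begin{lem}
\label{groups}
If the socle of a primitive group of even degree $n\ge6$ satisfies {\rm(A)} and {\rm(B)} then it is one of the groups {\rm(\ref{list})}.
\end{lem}

Suppose that $J=J(C_f)$ has complex multiplication. By a theorem of Grothendieck \cite{Oort}, it is isogenous over $K_a$ to a variety defined over a finite field. So the absolute Galois group of $K\bar\F_p$ acts on the Tate module $T=T_2(J)$ through a finite group $H$, which preserves the Weil pairing. If $X$ is the set of roots of $f$ then $T/2T\cong V(X)$, compatibly with the pairings \cite[Ch. IIIa]{Mumford}. Thus $H$ maps onto the Galois group $G^0$ of $f$ over $K\bar\F_p$, and the kernel is a $2$-group. Lemma \ref{lattice} gives (A) and (B) for $H$, hence for $G^0$. This proves Theorem \ref{main2}.

The group $G^0$ is normal in $\Gal(f)$ with cyclic quotient. If $\Gal(f)$ is primitive then it is not cyclic, and its socle is either perfect or the only minimal normal subgroup. So the socle lies in $G^0$, and Lemma \ref{groups} gives Theorem \ref{main}.

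For Corollary \ref{order}, let the socle $L$ be in (\ref{list}) and let $n\ge14$ be even. We use the lists of maximal subgroups in \cite{BHR,Atlas}. For $\LL_2(q)$ we have $n>q$ and $|\Aut(L)|<q^3\log_3q$. For $\LL_3(q)$ and $\UU_3(q)$ we have $|\Aut(L)|<2q^8\log_3q$, and $n>q^3$ except for $\UU_3(5)$ in degree $50$, where $|\Gal(f)|\le252000$. For the last three groups $n\ge65$ and $|\Aut(L)|<65^3$. In each case $|\Gal(f)|<n^3\log_3n$.

We draw the consequences of (A) in Section \ref{fixed}. Lemma \ref{lattice} is proved in Section \ref{lat}, and Lemma \ref{groups} in Sections \ref{sol} and \ref{prim}.

\section{Fixed points of $2$-groups}
\label{fixed}
In this section we assume (A). It is inherited by subgroups, by groups acting through a homomorphism to $G$, and by the action of $N_G(Q)/Q$ on $X^Q$ for pinned $Q$.

\begin{lem}
\label{square}
Let $N,B$ be pinned subgroups of a $2$-group $R\subset G$, with $N$ normal and $NB$ not pinned. Then $N$ contains a normal subgroup $A$ of $R$ such that $|X^A|\equiv2\pmod4$, and $A$ lies in a pinned subgroup of index $2$ in $R$. If $(R:B)=2$ then one may take $A=N$.
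\end{lem}

\begin{proof}
Choose normal subgroups $Q\subset A$ of $R$ inside $N$, with $(A:Q)=2$, such that $QB$ is pinned and $AB$ is not. If $(R:B)=2$, take $N\cap B\subset N$. A fixed point of $QB$ has an $AB$-orbit of length $2$ in $X^Q\setminus X^A$. So $AB$ preserves a partition of $X^A$ into two odd sets. Having no fixed point, it interchanges them. Hence $|X^A|\equiv2\pmod 4$, and $R$ has an orbit of length $2$ in $X^A$.
\end{proof}

\begin{prop}
\label{structure}
Let $R$ be a $2$-subgroup that is not pinned. It has a pinned subgroup $R_0$, normal in $N_G(R)$, such that each element of $R\setminus R_0$ lies in at most one maximal pinned subgroup of $R$. Moreover, $R$ is of one of the following types.
\begin{enumerate}
\item[(a)] $R/R_0$ acts freely on $X^{R_0}$. If $(R:R_0)>2$ then every pinned subgroup of $R$ lies in $R_0$.
\item[(b)] $R/R_0$ is a four-group, and at least two of the three intermediate subgroups are pinned.
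\item[(c)] $R/R_0$ is dihedral or semidihedral of order $\ge8$, and the maximal pinned subgroups are preimages of noncentral subgroups of order $2$.
\end{enumerate}
A pinned normal subgroup of $R$ lies in $R_0$ in types {\rm(a)} and {\rm(c)}, and in a pinned intermediate subgroup in type {\rm(b)}.
\end{prop}

\begin{proof}
If a $2$-group has several maximal pinned subgroups then two of them normalize each other. This is clear if all are normal. Otherwise take a non-normal one, $B$, and its conjugate by an element of $N(N(B))\setminus N(B)$.

{\sl Case 1: $R$ has pinned subgroups of index $2$.} Let $R_0$ be their intersection. By Lemma \ref{square}, every pinned normal subgroup lies in one of them. Suppose that three of them, $A_1,A_2,B$, meet in a subgroup $Q$ of index $8$, and put $A=A_1\cap A_2$. By (A), $R$ interchanges two odd halves of $X^A$. But each $A_i$ fixes a point of $X^A$ and so preserves both halves, while $R=A_1A_2$. Hence $(R:R_0)\le4$, and $R$ is of type (a) or (b).

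Let $P$ be pinned of index $2$. Suppose that distinct maximal pinned subgroups $B_1,B_2$ have intersection $Q\not\subset P$, and choose them with $|Q|$ maximal. The only maximal pinned subgroup containing $N_{B_i}(Q)$ is then $B_i$. So $N_R(Q)/Q$, acting on $X^Q$, has several maximal pinned subgroups. We obtain pinned groups $A,B\supset Q$ that normalize each other, with $AB$ not pinned. The group $AB$ falls under Case 1 because of $P\cap AB$. Thus $A$ and $B$ lie in distinct pinned subgroups of index $2$ in $AB$. Both contain $Q$, so they meet $P\cap AB$ in a subgroup of index $8$. This was just excluded, and the uniqueness assertion follows.

{\sl Case 2: there are none.} By Lemma \ref{square}, a pinned normal subgroup lies in every maximal pinned subgroup. Let $R_0$ be the largest pinned normal subgroup. The group $D=R/R_0$ acts on $X^{R_0}$ and has no nontrivial pinned normal subgroup. If it acts freely, we have (a). Otherwise it has a noncentral involution. It suffices to show that $D$ is dihedral or semidihedral, since subgroups meeting the center trivially then have order $\le2$.

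A $2$-group without a normal four-group is cyclic, quaternion, dihedral or semidihedral. So let $E$ be a normal four-group and $C=C_D(E)$. Suppose that $C$ does not act freely. It then has several maximal pinned subgroups, because a unique one would be normal in $D$. By Lemma \ref{square}, the number of fixed points of some subgroup of $C$ is $\equiv2\pmod4$. As $E$ acts on these points, some involution $e\in E$ is pinned. It is not central, so $E=\la e,e'\ra$ with $e'$ conjugate to $e$. By Lemma \ref{square}, $C$ has a pinned subgroup of index $2$. This has index $4$ and trivial core in $D$, so $D$ is dihedral of order $8$.

If $C$ acts freely then stabilizers have order $\le2$. A pinned involution $u$ is conjugate under $E$ to $uz$, where $z\in E$ is central. Lemma \ref{square}, applied to $\la u,z\ra$, shows that the number of fixed points of $u$ is $\equiv2\pmod4$. Since $C_D(u)/\la u\ra$ permutes them freely, $|C_D(u)|=4$. Hence $D$ is dihedral or semidihedral \cite[III.11.9, III.14.23]{Huppert}.
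\end{proof}

\begin{cor}
\label{helly}
If a $2$-subgroup $R$ is generated by subgroups $B_i$ such that all $\la B_i,B_j\ra$ are pinned, then $R$ is pinned.
\end{cor}

\begin{proof}
Otherwise some $B_i$ contains an element outside $R_0$. The unique maximal pinned subgroup containing this element contains every $B_j$.
\end{proof}

\section{Symplectic lattices}
\label{lat}
A lattice is {\sl monomial} if it has a basis that the group permutes up to sign. Part (ii) below is the case of the prime $2$ in a theorem of Weiss \cite{Weiss}. We include a proof because we also need (i).

\begin{lem}
\label{weiss}
Let $R$ be a $2$-group, $T$ a $\Z_2[R]$-lattice and $V=T/2T$.
\begin{enumerate}
\item[(i)] If $T$ is monomial for a subgroup $Q$ and $\F_2[R/Q]$ is a direct summand of $V$, then $T$ has a monomial direct summand whose reduction is isomorphic to $\F_2[R/Q]$.
\item[(ii)] If $V$ is a permutation module then $T$ is monomial.
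\end{enumerate}
\end{lem}

\begin{proof}
(i) The inclusion and projection correspond to $Q$-fixed vectors of $V$ and of its dual. Write these as sums of orbit sums in the monomial basis and the dual basis. The endomorphism ring of $\F_2[R/Q]$ is local, so one pair of orbit sums already gives an invertible composite $\F_2[R/Q]\to V\to\F_2[R/Q]$. Both orbits have length $1$, for otherwise the composite would factor through a larger indecomposable module $\F_2[R/Q']$. So they lift to eigenvectors of $Q$. These give maps $\mathrm{Ind}_Q^R\,\epsilon\to T\to\mathrm{Ind}_Q^R\,\epsilon'$, with $\epsilon,\epsilon':Q\to\{\pm1\}$, whose composite is invertible.

(ii) By induction on $|R|$, part (i) and the Krull--Schmidt theorem, we may split off all nontrivial orbits. So assume that $R$ acts trivially on $V$. By Minkowski's lemma every $r\in R$ has square $1$ on $T$, and the $(1+r)/2$ are commuting idempotents of $\End(T)$.
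\end{proof}

We turn to Lemma \ref{lattice} and write $V=V(X)=T/2T$. A pinned subgroup $Q$ fixes at least two points $a,b$. Then $V$ is a permutation module for $Q$, with basis $\{x,a\}$, $x\ne a,b$, so $T$ is monomial for $Q$. Classes in $V^Q$ are represented by $Q$-stable sets. The map
$$\beta:V^Q\to V(X^Q),\qquad v\mapsto v\cap X^Q,$$
is surjective, $N_G(Q)$-equivariant and preserves the forms. It kills traces from proper subgroups of $Q$. For an element $t$ acting with square $1$ on a set and a subset $v$ of that set, we have
\begin{equation}
\label{parity}
|v\cap tv|\equiv\#\{x\in v: tx=x\}\pmod2.
\end{equation}
We call such a $t$ {\sl free} on an $\F_2$-module if the kernel and image of $1+t$ coincide.

\begin{proof}[Proof of {\rm(A)}]
Choose a monomial basis of $T$ for $A$, and $t\in A\setminus Q$. By Krull--Schmidt, exactly $|X^Q|-2$ basis vectors are eigenvectors of $Q$. Their images under $\beta$ span $V(X^Q)$, so they form a basis. Let $V_\epsilon$ be spanned by the images of those with character $\epsilon$. This is the image of the whole $\epsilon$-eigenlattice of $Q$. Hence the $V_\epsilon$ are mutually orthogonal and are permuted by $R$.

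Let $U$ be the sum of those $V_\epsilon$ for which $\epsilon$ is $t$-invariant and $\epsilon(t^2)=-1$, and let $U'$ be the sum of the others. Neither depends on the choice of $t$, so both are $R$-stable. The element $t$ fixes no basis vector of $U$, since $te=\pm e$ implies $t^2e=e$. So $t$ is free on $U$.

On $U'$ the additive function $v\mapsto\la v,tv\ra$ vanishes. Indeed, let $e$ be one of the corresponding basis vectors of $T$. If $t$ moves its character then $\la e,te\ra=0$. Otherwise $t^2e=e$, and $\la e,te\ra=\la te,e\ra=-\la e,te\ra$. By (\ref{parity}), elements of $U'$ meet $X^A$ in even sets.

Let $\{x,tx\}$ be the given orbit of $R$ and $a\in X^A$. Let $w$ be the $U$-component of $\{x,a\}$. Then $w\cap X^A$ is odd. The vector $(1+t)w$ is the $U$-component of $\{x,tx\}$ and so is fixed by $R$. Since $t$ is central in $R/Q$, for $r\in R$ we get
$$rw+w\in U\cap\ker(1+t)=(1+t)U.$$
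Up to complementation, such a vector is disjoint from $X^A$. Thus $R$ preserves the partition of $X^A$ into $w\cap X^A$ and its complement.
\end{proof}

\begin{proof}[Proof of {\rm(B)}]
Suppose that $R/Q\cong(\Z/2\Z)^3$ acts freely on $X^Q$.

{\sl Step 1: reduction to $X=X^Q$.} By Proposition \ref{structure}, $R$ is of type (a) with $R_0=Q$, so all stabilizers lie in $Q$. Hence there is an $R$-equivariant retraction $X\to X^Q$. Its fibers are odd, so push-forward is left inverse to pull-back, and
$$V\cong V(X^Q)\oplus\F_2[X\setminus X^Q].$$
By Lemma \ref{weiss}, $T=T_1\oplus T_2$, where the reductions of $T_1,T_2$ are isomorphic to these two summands. Then $Q$ is trivial on $T_1/2T_1$, and $\beta$ kills $(T_2/2T_2)^Q$. So $\beta$ maps $T_1/2T_1$ isometrically onto $V(X^Q)$. We replace $(T,X)$ by $(T_1,X^Q)$. Now $T$ is the orthogonal sum of the eigenlattices of $Q$.

{\sl Step 2: a distinguished eigenlattice.} By (\ref{parity}), $\la v,sv\ra=0$ for all $v\in V$ and $s\in R$. Fix $a\in X$ and $t\in R\setminus Q$, and consider the cocycle $v_s=\{a\}+\{sa\}\in V$. It satisfies
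$$(1+s)v_{s'}=(1+s')v_s,\qquad \la v_t,v_s\ra=1\ \text{ for } s\notin Q\la t\ra.$$
Suppose that $s$ is free on an $R$-stable orthogonal summand of $V$, and let bars denote components in it. Then $\bar v_s=(1+s)w$ for some $w$ in this summand, and for all $s'$
\begin{equation}
\label{free}
\la\bar v_s,\bar v_{s'}\ra=\la w,(1+s)\bar v_{s'}\ra=\la w,(1+s')(1+s)w\ra=0.
\end{equation}
As $4$ divides $|X|$, the space $(1+t)V$ has dimension $|X|/2-2$. Thus $V^t/(1+t)V$ has dimension $2$. Each $t$-stable eigenlattice contributes a nondegenerate alternating space to this quotient, and the others contribute nothing. So exactly one eigenlattice $T_0$ contributes. It is $R$-stable, and $t$ is free on the orthogonal complement of $V_0=T_0/2T_0$.

From now on $v_s$ denotes the component in $V_0$. By (\ref{free}) we still have $\la v_t,v_s\ra=1$ for $s\notin Q\la t\ra$, and no $s\in R$ is free on $V_0$. Now $s^2$ acts on $T_0$ as $\pm1$, and the sign $-1$ would make $T_0$ a free $\Z_2[\sqrt{-1}]$-module and $s$ free on $V_0$. Hence $R$ acts on $T_0$ by commuting elements of square $1$. In particular, $\la y,sy\ra=0$ for all $y\in T_0$.

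{\sl Step 3: a contradiction.} As a $\la t\ra$-lattice, $T_0$ is a sum of $m$ regular modules and two modules of rank $1$. The number $m$ is the rank of the alternating form $\la v,(1+t)w\ra$ on $V_0$, so it is even. Both eigenspaces of $t$ are symplectic, so the two modules of rank $1$ are isomorphic. Choose $\tau=\pm t$ acting on them as $-1$. Then $\ker(1-\tau)=(1+\tau)T_0$, the lattice $\ker(1+\tau)$ maps onto $V_0^t$, and the preimage in it of $(1+t)V_0$ is $(1-\tau)T_0$.

Lift $v_t$ to $y\in\ker(1+\tau)$. Since $sy-y$ reduces to $(1+t)v_s$, we can write $sy-y=(1-\tau)y_s$. The $y_s$ form a cocycle modulo $(1+\tau)T_0$. Therefore $h_s=y_s+v_s$ is a cocycle with values in $V_0^t/(1+t)V_0$. The class of $v_t$ in this space is $R$-fixed, so $s\mapsto\la v_t,h_s\ra$ is a homomorphism $R\to\F_2$. On the other hand,
$$2\la y,y_s\ra=\la y,(1-\tau)y_s\ra=\la y,sy-y\ra=0.$$
So this homomorphism equals $\la v_t,v_s\ra$, which is $1$ for all $s\notin Q\la t\ra$. That is impossible, because $R/Q\la t\ra$ is a four-group.
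\end{proof}

\section{Solid groups}
\label{sol}
Call an action {\sl tight} if it satisfies (A), and every section $R/Q$ of a $2$-subgroup that acts freely on a nonempty $X^Q$ is generated by two elements. Tightness is inherited in the same ways as (A).

Call a $2$-subgroup $R$ {\sl wide} if no subgroup of index $2$ or $4$ in $R$ is normal in $N_G(R)$. In a tight action {\sl every wide subgroup is pinned}, since otherwise $R_0\Phi(R)$ would have index $2$ or $4$.

Call a finite group {\sl solid} if its $2$-subgroups are pinned in each of its tight actions. Quotients of solid groups are solid, and so are groups with a solid subgroup of odd index. Passing to $X^Q$ gives the following rule for tight actions:
\begin{equation}
\label{ext}
Q\lhd Y\text{ pinned, } Y/Q\text{ solid}\ \Longrightarrow\ \text{all $2$-subgroups of $Y$ are pinned.}
\end{equation}
In particular, direct products of solid groups are solid. In this section all actions are tight and $q$ is odd.

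\begin{lem}
\label{sp4}
The group $\Sp_4(q)$ is solid.
\end{lem}

\begin{proof}
A Sylow $2$-subgroup is $S=(B\times B)\la u\ra$, where $B$ is a Sylow $2$-subgroup of $\SL_2(q)$ and $u$ interchanges the factors. Let $E\subset B$ be quaternion of order $8$. It is normalized by an element $\theta\in\SL_2(q)$ of order $3$. The group $E\times E$ is wide, because of $(\theta,1)$, $(1,\theta)$ and $u$. The diagonal copy of $E$, together with $(1,-1)$ and $u$, generates a group $F\cong2^{1+4}_-$. This is wide too, as its normalizer induces $\A_5$ irreducibly on $F/\Phi(F)$ \cite[\S4.6]{KL}.

Both groups are normal in their product $R=(E\times E)\la u\ra$ and are invariant under $(\theta,\theta)$. If $R$ is not pinned then it is of type (b), and their images in $R/R_0$ are distinct subgroups of order $2$. This is impossible, since $E\times E$ has no $(\theta,\theta)$-invariant quotient of order $2$. So $R$ is pinned.

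Write $B=\la g,g'\ra$ with $g,g'$ of order $4$. Then $u$, $(g,1)$, $(1,g')$ generate $S$. All elements of order $4$ are conjugate in $\SL_2(q)$, so any two of these generators lie in a conjugate of one of the groups $R$. Apply Corollary \ref{helly}.
\end{proof}

\begin{lem}
\label{classical}
The groups $\Spin^\pm_d(q)$ with $d\ge5$, and $\SL_d(q)$, $\mathrm{SU}_d(q)$, $\Sp_d(q)$ with $d\ge4$, are solid.
\end{lem}

\begin{proof}
Let $G$ be $\Omega(W)$, $\SL(W)$, $\mathrm{SU}(W)$ or $\Sp(W)$. By \cite{CF}, there is an orthogonal decomposition $W=W_0\oplus W_1\oplus\dots\oplus W_k$ (a direct one in the linear case) with the following properties. The spaces $W_1,\dots,W_k$ are isometric planes, of square discriminant in the orthogonal case, and $\dim W_0\le2$. A Sylow $2$-subgroup of $G$ is $S=Q\rtimes\Pi$. Here $Q=G\cap\prod B_i$, where $B_i$ is a Sylow $2$-subgroup of the isometry group of $W_i$, and $\Pi$ is a Sylow $2$-subgroup of $\SS_k$ permuting the planes.

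The standard generators of $\Pi$, which interchange the halves of a block, are involutions. Any two of them generate a dihedral group of order $\le8$. By the theorems of Witt and Sylow:

\smallskip
$(*)$ {\sl A $2$-subgroup of $G$ that preserves each member of an orthogonal decomposition of $W$ into lines and planes isometric to $W_1$ is conjugate into $Q$.}
\smallskip

This applies to elementary abelian groups. If $G$ is not symplectic, it also applies to dihedral groups of order $8$. In each case below we apply Corollary \ref{helly} first to $Q$ and then to $S$.

{\sl Orthogonal groups.} For $i\ge1$ the group $B_i$ is generated by two reflections $r_i,r_i'$ of different spinor norms, chosen compatibly with $\Pi$. The group $B_0$ is generated by at most one reflection $r_0,r_0'$ of each kind. Since $d\ge5$, the involutions $r_ir_j$ and $r_i'r_j'$ generate $Q$. Any two of them are supported on a nondegenerate subspace of dimension $\le4$, so they lie in a subgroup $\Omega_5(q)\cong\mathrm{PSp}_4(q)$. Hence $Q$ is pinned. Each of these involutions commutes with its $\Pi$-conjugates, so together with a standard generator of $\Pi$ it generates a dihedral group of order $\le8$. By $(*)$, $S$ is pinned. Thus $\Omega(W)$ is solid. The kernel of $\Spin(W)\to\Omega(W)$ lies in $\Spin_5(q)=\Sp_4(q)$, so $\Spin(W)$ is solid by (\ref{ext}). Taking $d=6$, we see that $\SL_4(q)$ and $\mathrm{SU}_4(q)$ are solid.

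{\sl The other groups.} The group $Q$ is generated by the groups $Q_i=B_i\cap\SL(W_i)$ and, in the linear and unitary cases, by diagonal matrices $h$ with two entries different from $1$. Any two of these generators lie in a subgroup of the same type as $G$ in dimension $4$. So $Q$ is pinned.

Let $u,u'$ be standard generators of $\Pi$. The group $\la u,h\ra$ is covered by $(*)$, and so is $\la u,Q_i\ra$ if $u$ fixes $W_i$. If $uW_i=W_j\ne W_i$ then $\la u,Q_i\ra\subset H\times\la c\ra$, where $H$ is the solid group acting on $W_i\oplus W_j$ and $c$ is the restriction of $u$ to the complement. This is covered by $(*)$ and (\ref{ext}).

There remains $\la u,u'\ra$, when it is nonabelian and $G$ is symplectic. Its faithful isotypic component in $W$ is an orthogonal sum of isometric $4$-dimensional modules. So it lies in $H\times C$, where $H$ is a diagonally embedded $\Sp_4(q)$ and $C$ is elementary abelian. Again $(*)$ and (\ref{ext}) apply.
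\end{proof}

\begin{lem}
\label{alt}
The groups $\A_8$ and $\A_9$ are solid. For $m\ge10$, a Sylow $2$-subgroup $S$ of $\A_m$ is pinned or of type {\rm(b)} in every tight action.
\end{lem}

\begin{proof}
In $\A_8=\LL_4(2)$ the radicals $U_1,U_2,U_3$ of the maximal parabolic subgroups are wide and generate $S$. So if $S$ is not pinned, it is of type (b). Suppose that $U_1\not\subset S_0$. Then all pinned subgroups of $S$ containing $U_1$ lie in one pinned subgroup $P$ of index $2$. The involutions of $N(U_1)/U_1=\LL_3(2)$ are conjugate, so all have fixed points on $X^{U_1}$. They generate $S/U_1$, whence $P=S$, a contradiction. Thus $S_0$ contains $U_1$, and likewise $U_3$. But $U_1U_3$ has index $2$ in $S$. So $\A_8$ is solid, and hence so is $\A_9$.

Let $m\ge10$ and suppose that $S$ is of type (a) or (c). Then $S_0$ contains all pinned normal subgroups. The group $S$ preserves nested systems of $[m/2^i]$ blocks of size $2^i$. Let $Q_i$ be the kernel of its action on the $i$th system. The group $Q_1$ is the even weight module for $\SS_{[m/2]}$, which is wide. The group $Q_2$ is generated by $Q_1$ and the product of the normal four-groups on the blocks of size $4$, which is also wide. So $Q_2\subset S_0$.

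Let $i\ge3$ and $Q_{i-1}\subset S_0$. Let $H$ be the product of copies of $\A_8$, each permuting the eight blocks of size $2^{i-3}$ inside a block of size $2^i$. Then $Q_{i-3}(S\cap H)$ is normal in $S$, and it is pinned by (\ref{ext}). Together with $Q_{i-1}$ it generates $Q_i$. By induction $S=S_0$, which is absurd.
\end{proof}

\section{Primitive groups}
\label{prim}
We now prove Lemma \ref{groups}. For the subgroup structure of simple groups we refer to \cite{Atlas,GLS,Wilson}. Recall that a subgroup $P$ of a Sylow subgroup $S$ is {\sl strongly closed} if no element of $P$ is conjugate to an element of $S\setminus P$. We use the theorem of Goldschmidt and Foote \cite{Foote,FF}: if a Sylow $2$-subgroup $S$ of a simple group has a strongly closed subgroup $P\ne1,S$, then the group is $\UU_3(2^m)$ or $\mathrm{Sz}(2^m)$ and $P=Z(S)$. In that case $S/P$ is elementary abelian of order $\ge8$.

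\subsection{Reduction to tight actions of simple groups}
\label{red}
Let $L$ be the socle and $S$ a Sylow $2$-subgroup of $L$. Nontrivial normal subgroups of a primitive group are transitive. As $n$ is even, their Sylow $2$-subgroups are not pinned. An abelian socle would be regular and elementary abelian of order $\ge8$, contrary to (B).

Suppose that $L=L_1\times\dots\times L_k$ with $k\ge2$ simple factors, and write $S=\prod S_i$. By the O'Nan--Scott theorem \cite[Ch. 4]{DM}, $n$ is a proper power or a power of $|L_1|$. So $4$ divides $n$, and $S$ has no orbit of length $2$. No $S_i$ is pinned, for otherwise $S_0$ would contain a Sylow $2$-subgroup of the normal closure of $L_i$.

In type (c), the images of the $S_i$ commute and generate $S/S_0$, so one of them is the center. The corresponding $S_i\cap S_0$ is strongly closed of index $2$ in $S_i$, which is impossible. In type (a), $S_0$ is strongly closed, and (B) forces $S_i\cap S_0=1$. Let $(s_1,s_2)$ be an involution in $S_0\cap S_1S_2$. Then $s_1$ is $L_1$-conjugate to some $s_1'\ne s_1$ in $S_1$, and $s_1s_1'\in S_0$, a contradiction. So $S_1\times S_2$ embeds in $S/S_0$, contrary to (B).

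Thus $L$ is simple. Assume that it is not in (\ref{list}), so that it contains $(\Z/2\Z)^3$. If $S$ is of type (a) with $(S:S_0)>2$ then $S_0$ is strongly closed, and (B) fails. Two cases remain: either $4\mid n$ and $S$ is of type (c), or $n\equiv2\pmod4$ and $S$ has a pinned subgroup of index $2$.

In both cases the action is tight. Indeed, let $R\subset S$ and let $R/Q\neq1$ act freely on $X^Q\ne\emptyset$. In the first case $Q(R\cap S_0)$ is pinned, so $R/Q$ is a section of $S/S_0$. In the second, $Q$ lies in a pinned subgroup of index $2$ in $R$ and so equals it. It follows that {\sl $L$ is not solid}.

In type (b), the pinned subgroups of index $2$ are Sylow subgroups of point stabilizers. They are conjugate in $L$, hence in $N_L(S)$ by Burnside's lemma. So in all types $S_0$ contains every pinned $N_L(S)$-invariant subgroup of $S$, and type (b) cannot occur if $N_L(S)=SC_L(S)$. By \cite{Kondratev}, this equality holds for $\A_m$ with $m\ge8$, for $E_6^\pm(q)$, $E_7(q)$, $E_8(q)$ with $q$ odd, and for $M_{22}$, $M_{23}$, $He$, $Co_2$, $B$. Lemmas \ref{classical} and \ref{alt} now exclude the alternating groups and the classical groups in odd characteristic.

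\begin{lem}
\label{typec}
Let $Y$ be a group without subgroups of index $2$, acting tightly, with a Sylow $2$-subgroup $S$ of type {\rm(c)}. Then $O_2(Y)\subset S_0$, and the fusion in $S$ is not generated by normalizers of normal subgroups of $S$.
\end{lem}

\begin{proof}
First, $S_0$ is not strongly closed. Suppose that it is. Let $\chi:S\to\{\pm1\}$ have as kernel the preimage of the cyclic maximal subgroup of $S/S_0$, and let $s\in S\setminus S_0$ have a fixed point. Then $\chi=-1$ on the conjugates of $s$ in $S$, and $\chi=1$ on those of its even powers. Since $s$ fixes an odd number of points of $Y/S$, the transfer of $\chi$ to $Y$ is nontrivial, a contradiction.

Next, if $R\subset S$ is not pinned then $R\cap S_0$ is the intersection of the maximal pinned subgroups of $R$. Indeed, if the image of $R$ in $S/S_0$ contains a pinned involution $u$, it also contains the central involution $z$, and $uz$ is conjugate to $u$ in $S/S_0$. So conjugation between such subgroups of $S$ respects $S_0$. Pinned normal subgroups lie in $S_0$, and the assertion on fusion follows. If $O_2(Y)$ were not pinned, the groups $\la s\ra O_2(Y)$ would show that $S_0$ is strongly closed.
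\end{proof}

\subsection{Exceptional groups in odd characteristic}
\label{exc}
The group $F_4(q)$ contains $\Spin_9(q)$ with odd index, and ${}^2G_2(q)$ has a wide Sylow $2$-subgroup. Both are solid.

For type $E_r$ we work in the simply connected group. Let $e=\pm1$ be the sign of the twist if $r=6$, and let $q\equiv e\pmod4$ if $r=7,8$. Take a maximal torus $\mathbf T\cong(\Z/(q-e)\Z)^r$, and write $H_\Psi$ for the subgroup attached to a subsystem $\Psi$ of its roots. The Sylow $2$-subgroup $A$ of $\mathbf T$ is generated by coroot elements $\alpha^\vee(\zeta)$. Any two roots lie in a subsystem $A_3$, so $A$ is pinned by Lemma \ref{classical} and Corollary \ref{helly}. It suffices to show that $S$ is generated by pinned normal subgroups.

For $r=8,7$ the normalizer of $\mathbf T$ has odd index. The Weyl groups of $D_8$ and $D_6+A_1$ have index $135$ and $63$ in the full Weyl groups. So we may take $S=A(S\cap H_{D_8})$ and $S=A(S\cap H_{D_6})(S\cap H_{A_1})$ respectively. All factors are normal and pinned.

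For $r=6$ take $D_4\subset D_5$. The subgroup $(H_{D_4}\mathbf T).2$ of $H_{D_5}\mathbf T$ has odd index in the whole group, and we choose $S\supset A$ in it. Then $S$ is generated by its normal subgroups $S\cap H_{D_5}$ and $(S\cap H_{D_4})A$. The first is pinned. The second is pinned by Corollary \ref{helly}, since every root lies in a subsystem $D_5$ containing $D_4$.

Let $L=G_2(q)$ or ${}^3D_4(q)$. Here $S$ has a normal homocyclic subgroup $A$ of rank $2$ with $S/A$ a four-group, and an element of order $3$ in $N_L(A)$ acts on $A$ without fixed points. Suppose that $S$ is of type (c). Then $A\not\subset S_0$, and $A\cap S_0$ is $N_L(A)$-invariant by the proof of Lemma \ref{typec}. So the image of $A$ is a normal four-group, and $S/S_0$ has order $8$. The three involutions of this four-group are fused and one is central. Hence no element of $A\setminus S_0$ has a fixed point, and all pinned elements of $S$ map into the other four-group. But the involutions of $L$ are conjugate, so all are pinned, and they generate $S$. This is a contradiction.

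Suppose that $n\equiv2\pmod4$. The group $L$ has a wide subgroup $E\cong2^3$ with automizer $\LL_3(2)$. For $1\ne z\in E$, it lies in the subgroup $\SL_2\circ\SL_2$ of index $2$ in $C_L(z)$, and $E/\la z\ra$ projects onto a four-group in each factor. So $E$ is normal in a central product $R=E_1\circ E_2$ of two quaternion groups of order $8$, and it maps onto both $R/E_i$. If $R$ were not pinned, the elements of order $3$ normalizing the $E_i$ would force $R_0=E_1$ or $E_2$. This contradicts the last assertion of Proposition \ref{structure}. So a point stabilizer $M$ in $L$ contains $2^{1+4}$. By Kleidman's lists \cite{K1,K2}, for each such stabilizer in a primitive action the $2$-part of $|M|$ is a square, as is that of $|L|$. Hence $n\not\equiv2\pmod4$.

\subsection{Groups of Lie type in characteristic $2$}
\label{two}
By Alperin's fusion theorem and the Borel--Tits theorem, fusion in $S$ is generated by the parabolic subgroups containing $S$. These are normalizers of normal subgroups of $S$. The same holds for $\A_6=\Sp_4(2)'$ and ${}^2F_4(2)'$. So Lemma \ref{typec} excludes type (c) for every tight action of a simple group in this class.

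Let $n\equiv2\pmod4$. The groups $F_4(2)$ and ${}^2F_4(2)'$ are not socles of primitive groups of such degree \cite{Atlas,NW}. In the other groups, let $Y\supset N_L(S)$ be a maximal parabolic subgroup with radical $U$. Either $U$ or $U_0$ is pinned, so by \ref{red} the group $S_0$ contains a $Y$-invariant subgroup of index $\le4$ in $U$.

Suppose that $L\ne\Sp_{2r}(2)$. Then $S/\Phi(S)$ is the product of the Frattini quotients of the simple root subgroups \cite{Howlett}, and each of these is irreducible under $N_L(S)$. Hence the $Y$-module $U/\Phi(U)$ has a unique simple quotient. Its order exceeds $4$, because $L\ne\LL_2(4),\LL_3(2)$ (compare \cite{ABS}). So all the radicals lie in $S_0$, and $S_0=S$.

In $\Sp_{2r}(2)$, $r\ge3$, let $U_k$ be the radical of the stabilizer of an isotropic $k$-space. Then $U_r$ is wide. For $k<r$ the group $U_k$ maps onto the simple module $\F_2^k\otimes\F_2^{2r-2k}$, of order $>4$, with kernel inside $U_r$. Again $S_0=S$, a contradiction.

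\subsection{Sporadic groups}
The group $J_1$ has a wide Sylow $2$-subgroup, and $McL$ contains $\UU_4(3)$ with odd index. Both are solid. By (\ref{ext}), so are the following groups, each displayed with a subgroup $Y$ of odd index for which $O_2(Y)$ is wide. Recall that $\UU_4(2)\cong\mathrm{PSp}_4(3)$.
\begin{gather*}
M_{24},\,Co_3\supset2^4.\A_8,\qquad Th\supset2^{1+8}.\A_9,\qquad Suz\supset2^{1+6}.\UU_4(2),\\
Co_1,\,J_4,\,Fi_{24}'\supset2^{11}.M_{24},\qquad M\supset2^{1+24}.Co_1.
\end{gather*}
Fifteen groups remain.

{\sl Type {\rm(c)}.} Thirteen of them have the following perfect subgroups $Y$ of odd index:
\begin{gather*}
M_{22},\,M_{23}\supset2^4.\A_6,\qquad J_2,\,J_3\supset2^{1+4}.\A_5,\qquad HS,\,O'N\supset4^3.\LL_3(2),\\
He\supset2^{1+6}.\LL_3(2),\qquad Ru\supset2^{3+8}.\LL_3(2),\qquad Ly\supset2.\A_{11},\\
Co_2\supset2^{1+8}.\Sp_6(2),\qquad Fi_{22}\supset2^{10}.M_{22},\\
Fi_{23}\supset2^{11}.M_{23},\qquad B\supset2^{1+22}.Co_2.
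\end{gather*}
By Lemma \ref{typec}, a tight action of type (c) would give one of $Y/O_2(Y)$. That is excluded by \ref{two}, by Lemma \ref{alt}, or by an earlier entry.

In $HN\supset2^{1+8}.(\A_5\wr2)$ the group $2^{1+8}$ is wide, and so is a Sylow $2$-subgroup of $\A_5\times\A_5$ in the quotient. This would give $(S:S_0)\le2$.

In $M_{12}\supset4^2{:}D_{12}$ we argue as for $G_2(q)$, with $A=4^2$. We find that $(S:S_0)=8$ and that no element of order $4$ in $A$ has a fixed point. Both classes of elements of order $4$ meet $A$, since an outer automorphism normalizing $A$ interchanges them. So a maximal pinned subgroup is elementary abelian of order $16$. But $M_{12}$ has no such subgroup.

{\sl The case $n\equiv2\pmod4$.} For $Co_2$ and $B$ we have $(S:S_0)=2$, and the groups $O_2(Y)$ above are wide. We obtain a tight action of $\Sp_6(2)$ of type (a) with $(S:S_0)=2$, which the last paragraph of \ref{two} excludes. In $He$ the group $S$ is generated by three wide normal subgroups, namely $2^{1+6}$ and two groups $2^6$. For the other twelve groups, the lists in \cite{Wilson} leave only the following actions.

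\begin{itemize}
\item $M_{22}$, $n=22$. The wide subgroup $2^3$ of $2^3{:}\LL_3(2)$ has one orbit of length $8$ and seven of length $2$, so it is not pinned.
\item $Fi_{22}$, $n=3510$. The subgroup $2^{10}$ fixes exactly the $22$ transpositions that generate it. This leads to the preceding action of $M_{22}$.
\item $M_{22}$, $n=330$, and $M_{23}$, $n=506$. Here $S$ has two wide normal subgroups $2^4$. But $S_0$ is isomorphic to a Sylow $2$-subgroup of $\A_8$ and contains only one such group.
\item $J_3$, $n=17442$. The wide subgroup $2^{1+4}$ has centralizer of order $2$. It cannot lie in the stabilizer $2^4{:}(3\times\A_5)$, whose Sylow $2$-subgroup has center of order $4$.
\item $HS$, $n=3850$. The wide subgroup $4^3$ cannot lie in the stabilizer $2^4.\SS_6$. Its image in $\SS_6=\Sp_4(2)$ would have order $8$ and centralize a hyperplane.
\item $M_{12}$, $n=66$, acting on pairs from $12$ points. On the points, $S$ has orbits of length $4$ and $8$. The kernel $Q$ of its action on the first is regular on the second. The stabilizer of a point $x$ of the second is a complement to $Q$, generated by involutions $b_1,b_2$. Each $\la Q,b_i\ra$ fixes a pair in the short orbit, and $\la b_1,b_2\ra$ fixes $\{x,zx\}$, where $z$ is the central involution. By Corollary \ref{helly}, $S$ would be pinned.
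\end{itemize}
Every case is contradictory, and Lemma \ref{groups} is proved.

\begin{thebibliography}{99}
\bibitem{ABG} J. L. Alperin, R. Brauer, D. Gorenstein, {\em Finite simple groups of $2$-rank two}. Scripta Math. {\bf 29} (1973), 191--214.

\bibitem{ABS} H. Azad, M. Barry, G. Seitz, {\em On the structure of parabolic subgroups}. Comm. Algebra {\bf 18} (1990), 551--562.

\bibitem{BHR} J. N. Bray, D. F. Holt, C. M. Roney-Dougal, The maximal subgroups of the low-dimensional finite classical groups. Cambridge University Press, 2013.

\bibitem{Broue} M. Brou\'e, {\em On Scott modules and $p$-permutation modules: an approach through the Brauer morphism}. Proc. Amer. Math. Soc. {\bf 93} (1985), 401--408.

\bibitem{CF} R. Carter, P. Fong, {\em The Sylow $2$-subgroups of the finite classical groups}. J. Algebra {\bf 1} (1964), 139--151.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, Atlas of finite groups. Clarendon Press, Oxford, 1985.

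\bibitem{DM} J. D. Dixon, B. Mortimer, Permutation groups. Springer, New York, 1996.

\bibitem{FF} R. J. Flores, R. M. Foote, {\em Strongly closed subgroups of finite groups}. Adv. Math. {\bf 222} (2009), 453--484.

\bibitem{Foote} R. Foote, {\em A characterization of finite groups containing a strongly closed $2$-subgroup}. Comm. Algebra {\bf 25} (1997), 593--606.

\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, The classification of the finite simple groups, Number 3. Amer. Math. Soc., Providence, 1998.

\bibitem{Howlett} R. B. Howlett, {\em On the degrees of Steinberg characters of Chevalley groups}. Math. Z. {\bf 135} (1974), 125--135.

\bibitem{Huppert} B. Huppert, Endliche Gruppen I. Springer, Berlin, 1967.

\bibitem{K1} P. B. Kleidman, {\em The maximal subgroups of the Chevalley groups $G_2(q)$ with $q$ odd, the Ree groups ${}^2G_2(q)$, and their automorphism groups}. J. Algebra {\bf 117} (1988), 30--71.

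\bibitem{K2} P. B. Kleidman, {\em The maximal subgroups of the Steinberg triality groups ${}^3D_4(q)$ and of their automorphism groups}. J. Algebra {\bf 115} (1988), 182--199.

\bibitem{KL} P. Kleidman, M. Liebeck, The subgroup structure of the finite classical groups. Cambridge University Press, 1990.

\bibitem{Kondratev} A. S. Kondrat'ev, {\em Normalizers of the Sylow $2$-subgroups in finite simple groups}. Math. Notes {\bf 78} (2005), 338--346.

\bibitem{Mumford} D. Mumford, Tata lectures on theta II. Birkh\"auser, Boston, 1984.

\bibitem{NW} S. P. Norton, R. A. Wilson, {\em The maximal subgroups of $F_4(2)$ and its automorphism group}. Comm. Algebra {\bf 17} (1989), 2809--2824.

\bibitem{Oort} F. Oort, {\em The isogeny class of a CM-type abelian variety is defined over a finite extension of the prime field}. J. Pure Appl. Algebra {\bf 3} (1973), 399--408.

\bibitem{Weiss} A. Weiss, {\em Rigidity of $p$-adic $p$-torsion}. Ann. of Math. {\bf 127} (1988), 317--332.

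\bibitem{Wilson} R. A. Wilson, {\em Maximal subgroups of sporadic groups}. arXiv:1701.02095.

\bibitem{Z1} Yu. G. Zarhin, {\em Hyperelliptic jacobians without complex multiplication}. Math. Res. Letters {\bf 7} (2000), 123--132.

\bibitem{Z2} Yu. G. Zarhin, {\em Hyperelliptic jacobians without complex multiplication in positive characteristic}. arXiv:math/0101050.

\bibitem{Z3} Yu. G. Zarhin, {\em Very simple $2$-adic representations and hyperelliptic jacobians}. arXiv:math/0109014.

\bibitem{Z4} Yu. G. Zarhin, {\em Non-supersingular hyperelliptic jacobians}. arXiv:math/0311137.

\bibitem{Z5} Yu. G. Zarhin, {\em Hyperelliptic jacobians without complex multiplication and Steinberg representations in positive characteristic}. arXiv:math/0301177.

\bibitem{Z6} Yu. G. Zarhin, {\em Endomorphism algebras of abelian varieties with special reference to superelliptic jacobians}. arXiv:1706.00110.
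\end{thebibliography}
\end{document}
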